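\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{fact}{Fact}
\renewcommand{\thefact}{\Alph{fact}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\db}{\bar\partial}

\begin{document}

\title[Lagrangians in cotangent bundles of odd spheres]{Homology of Lagrangians in Cotangent Bundles of Odd Spheres, without Floer Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main results} \label{S:intro}

This note concerns the homology of Lagrangian submanifolds in the cotangent bundles of odd-dimensional spheres and of lens spaces. We prove two theorems of Buhovsky~\cite{Bu} using only the equation $\db u=tg$ for maps of a disc into a complex vector space. Lagrangian submanifolds are always closed and connected, and coefficients are $\Z_2$ unless others are shown.

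\begin{thm} \label{T:sphere}
If $L\subset T^*S^{2k+1}$ is Lagrangian and $H_1(L;\Z)$ is finite, then $H^*(L;\Z_2)\cong H^*(S^{2k+1};\Z_2)$.
\end{thm}

In~\cite{Bu} the group $H_1(L;\Z)$ is assumed to vanish. Allowing it to be finite costs nothing, and it shortens the passage to lens spaces.

\begin{thm} \label{T:lens}
Let $Q=S^{2k+1}/\Z_m$ be a lens space. If $L\subset T^*Q$ is Lagrangian and $\pi_1(L)\cong\Z_m$, then $H^j(L;\Z_2)\cong H^j(Q;\Z_2)$ for all $j$.
\end{thm}

Buhovsky transplants $L$ into $\C P^k\times\C^{k+1}$ by an embedding of Audin, Lalonde and Polterovich~\cite{ALP}, and applies Oh's spectral sequence~\cite{Oh1}. The deduction is short, but it rests on the construction of monotone Floer homology, its Hamiltonian invariance, and its comparison with Morse homology. One can use instead the comparison maps of Albers~\cite{Al}, the pearl complex~\cite{BC}, or Damian's lifted Floer homology~\cite{Da}. All of these require gluing theorems. Much stronger results are also known. After work of Seidel~\cite{Se}, Fukaya--Seidel--Smith~\cite{FSS} and Nadler~\cite{Na}, Abouzaid~\cite{Ab2} and Kragh~\cite{Kr} showed that an exact Lagrangian in the cotangent bundle of any closed manifold is homotopy equivalent to the base. Their proof uses Fukaya categories, and Guillermou's~\cite{Gu} uses microlocal sheaves.

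The proof given here needs no Floer or Morse complex, no gluing, no generic almost complex structure, and no transversality for bubbles. Its analytic input is the index formula for discs, the Sard--Smale theorem, and convergence away from finitely many bubble points. These are the tools with which Gromov~\cite{Gr} ruled out exact Lagrangians in $\C^n$, and Floer theory needs all three before it can begin. Some input of this strength is unavoidable, since Theorem~\ref{T:sphere} contains a case of Gromov's theorem. Indeed, if $P\subset\C^n$ were Lagrangian with $n$ odd and $H_1(P;\Z)=0$, a small copy of $P\times P\times P$ in a Darboux chart of $T^*S^{3n}$ would contradict it.

Several ingredients are borrowed. The idea of transplanting $L$ is Buhovsky's. We place $S^1\times L$ near Polterovich's Lagrangian $S^1\times S^{2k+1}\subset\C^{2k+2}$~\cite{Po}, which amounts to lifting Buhovsky's embedding to a circle bundle in the manner of Biran~\cite{Bi}. The equation and the passage to graphs are Gromov's, and their use together with the Maslov index was developed in~\cite{Po,Oh2}. The closest works are those of Abouzaid~\cite{Ab1} and Ekholm--Smith~\cite{ES}. They make the same dimension count as we do, for Lagrangians whose homotopy type is already known, and then describe the ends of the moduli space by gluing. The vanishing statement in Step~4 below is a case of results of~\cite{Oh1,Al}, and evaluation at two boundary points also underlies the composition of Albers's two maps. Our contribution is the observation that the ends need not be described at all: a single bubble cannot occur at both points, and with Poincar\'e duality this already determines the homology.

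Section~\ref{S:discs} states the three analytic facts, and Section~\ref{S:proofs} contains the proofs.

\section{Analysis of holomorphic discs} \label{S:discs}

Everything in this section is standard; our reference is~\cite{MS}. Let $D\subset\C$ be the closed unit disc and $\db=\partial/\partial\bar z$. We write $\langle\,,\rangle$ for the real inner product on $\C^N$, and put $\alpha=\frac12\langle iw,dw\rangle$ and $\omega=d\alpha$. The \emph{area} of a disc is the integral of the symplectic form over it. For a Lagrangian $K\subset\C^N$, the \emph{Maslov index} $\mu(u)$ of $u:(D,\partial D)\to(\C^N,K)$ is the winding number of $\det^2:U(N)/O(N)\to S^1$ on the tangent planes of $K$ along $u|_{\partial D}$. Both area and Maslov index are linear functions of the class of $u|_{\partial D}$ in $H_1(K;\R)$.

\begin{fact}[{Index formula and regularity \cite[Theorem C.1.10, Appendix B]{MS}}] \label{F:index}
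Let $\B$ be the separable Banach manifold of $W^{1,4}$ maps $(D,\partial D)\to(\C^N,K)$. Then $\db:\B\to L^4(D,\C^N)$ is a smooth Fredholm map, of index $N+\mu(u)$ at $u$. Its differential is onto at constant maps. If $\db u$ is smooth, so is $u$.
\end{fact}

\begin{fact}[{Sard--Smale \cite{Sm}, \cite[Appendix A]{MS}}] \label{F:sard}
Let $F$ be a smooth map from a product $\mathcal X\times G$ of separable Banach manifolds to a Banach space. Suppose that $0$ is a regular value of $F$ and that every $F(\cdot,c)$ is Fredholm. Then $0$ is a regular value of $F(\cdot,c)$ for a dense set of $c\in G$.
\end{fact}

\begin{fact}[{Convergence modulo bubbling \cite[Theorem 4.6.1]{MS}}] \label{F:compact}
Let $\Lambda$ be a Lagrangian in a symplectic manifold $(M,\Omega)$, and let $J_\nu\to J$ be a $C^\infty$-convergent sequence of $\Omega$-tame almost complex structures with tame limit. Suppose that all nonconstant $J$-holomorphic spheres, and discs with boundary on $\Lambda$, have area at least $\hbar>0$. Let $v_\nu:(D,\partial D)\to(M,\Lambda)$ be $J_\nu$-holomorphic discs of area $E$, with images in a fixed compact set. Then there are a finite set $Z\subset D$ and a $J$-holomorphic disc $v:(D,\partial D)\to(M,\Lambda)$ of area at most $E-\hbar|Z|$ such that a subsequence of $v_\nu$ converges to $v$ in $C^\infty_{\rm loc}(D\setminus Z)$.
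\end{fact}

The loss of area comes from the nonconstant bubble that forms at each point of $Z$. In~\cite{MS} the manifold $M$ is compact. In our application this can be arranged by identifying opposite faces of a large cube.

\section{Proofs of the theorems} \label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{T:sphere}]
Here is the idea. We embed $K=S^1\times L$ as a Lagrangian in a vector space and solve $\db u=tg$, $t\ge0$, with boundary values in $K$. The solutions of area zero form a manifold whose boundary consists of the constant maps. The map $u\mapsto(u(1),u(-1))$ sends this boundary to the diagonal of $K\times K$. Near infinity in the manifold, one of the two points $u(\pm1)$ is close to a fixed curve in $K$. So any two cycles that avoid this curve have intersection number zero.

A circle has infinite first homology, so $k\ge1$. Put $N=2k+2$.

\medskip\noindent\emph{Step 1: the embedding.}
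Write
\[
T^*S^{2k+1}=\{(q,p)\in\C^{k+1}\times\C^{k+1} : |q|=1,\ \langle q,p\rangle=0\},
\]
with Liouville form $\langle p,dq\rangle$. For small $p$ the implicit function theorem gives a smooth $r=r(q,p)>0$ with $r(q,0)=1$ and $|rq+ip/r|=1$. Put $x=rq$ and $y=p/r$, both in $\C^{k+1}$, and define
\[
\Phi(e^{i\theta},q,p)=\bigl(e^{i\theta}(x+iy),\ \overline{x-iy}\,\bigr)\in\C^N .
\]
Conjugation changes the sign of $\alpha$. Since $|x+iy|=1$ and $\langle x,y\rangle=0$, we get
\[
\Phi^*\alpha=\tfrac12\,d\theta+\langle x,dy\rangle-\langle y,dx\rangle
=\tfrac12\,d\theta-2\langle p,dq\rangle .
\]
The kernel of $\Phi^*\omega$ is spanned by $\partial_\theta$, on which $\Phi^*\alpha$ is nonzero, so $\Phi$ is an immersion. On the compact set $\{p=0\}$ it is the injective map $(e^{i\theta}q,\bar q)$, so it is an embedding near that set. After rescaling $L$ in the fibres, we therefore obtain a Lagrangian submanifold
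\[
K=\Phi(S^1\times L)\subset\C^N .
\]

The space $H_1(K;\R)$ is spanned by the circle $S^1\times\{\mathrm{pt}\}$. The integral of $\alpha$ over this circle is $\pi$. Along it the tangent planes of $K$ are moved by the unitary matrices $\operatorname{diag}(e^{i\theta}I_{k+1},I_{k+1})$, whose squared determinant is $e^{iN\theta}$. For a disc $u$ with boundary on $K$, let $\deg u$ be the winding number of $u|_{\partial D}$ around the factor $S^1$. Then
\begin{equation} \label{E:degree}
\operatorname{area}(u)=\pi\deg u,\qquad \mu(u)=N\deg u .
\end{equation}

\medskip\noindent\emph{Step 2: the spaces of solutions.}
We choose $g$ by a variant of Floer's device~\cite{Fl}. Take smooth maps $g_j:\C\to\C^N$, supported in $D$ and with $\|g_j\|_{C^j}\le1$, whose real span is dense in $L^4(D,\C^N)$. For $c\in\ell^1$ the map $g=\sum c_jg_j$ is smooth. Consider
\[
F:(0,\infty)\times\B\times\ell^1\to L^4(D,\C^N),\qquad F(t,u,c)=\db u-tg .
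\]
The image of $dF$ contains every $g_j$, and by Fact~\ref{F:index} it contains a closed subspace of finite codimension. Hence $dF$ is onto. By Fact~\ref{F:sard} we can fix $c$, in the nonempty open set where $\int_Dg\ne0$, so that $0$ is a regular value of $F(\cdot,\cdot,c)$. For $d\le0$ put
\[
\M_d=\{(t,u)\in[0,\infty)\times\B : \db u=tg,\ \deg u=d\}.
\]
A solution with $t=0$ is holomorphic of area $\pi d\le0$. It is thus constant, with $d=0$, and $\db$ is a submersion there. By Fact~\ref{F:index} and~\eqref{E:degree}, $\M_d$ is a manifold of dimension $N(d+1)+1$, with boundary $\{t=0\}$. So
\begin{itemize}
\item $\M_0$ has dimension $N+1$, and its boundary is the copy of $K$ formed by the constant maps;
\item $\M_{-1}$ has dimension $1$ and no boundary;
\item $\M_d$ is empty for $d\le-2$.
\end{itemize}

\medskip\noindent\emph{Step 3: there is at most one bubble point.}
All solutions satisfy a common bound $t\le T$, because $K$ is bounded and, by Stokes' theorem,
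\[
t\int_Dg=\frac1{2i}\int_{\partial D}u\,dz .
\]
The maps $u$ are uniformly bounded as well: fix a smooth $h$ with $\db h=g$ and apply the maximum principle to the holomorphic map $u-th$.

Define an almost complex structure on $\C\times\C^N$, at the point $(z,w)$, by
\[
J_t(\zeta,\xi)=\bigl(i\zeta,\ i\xi-2it\,\bar\zeta\,g(z)\bigr).
\]
Then $\db u=tg$ exactly when the graph $z\mapsto(z,u(z))$ is $J_t$-holomorphic. Fix an \emph{integer} $C>T^2\max|g|^2$. The form $\Omega=C\omega\oplus\omega$ tames $J_t$ for $0\le t\le T$. There are no nonconstant holomorphic spheres, as $\Omega$ is exact. By~\eqref{E:degree}, all discs with boundary on $\Lambda=\partial D\times K$ have area in $\pi\Z$, and the graph of $u$ has area $\pi(C+\deg u)$.

Given a sequence $(t_\nu,u_\nu)$ in $\M_d$, we may assume $t_\nu\to t$ and apply Fact~\ref{F:compact} to the graphs, with $\hbar=\pi$. The first component of the limit is the identity, so the limit is again a graph. Thus a subsequence satisfies
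\begin{equation} \label{E:limit}
u_\nu\to u\ \text{ in } C^\infty_{\rm loc}(D\setminus Z),\qquad
(t,u)\in\M_{d'},\qquad -1\le d'\le d-|Z|,
\end{equation}
where the lower bound on $d'$ comes from Step~2. If $Z$ is empty, the subsequence converges in $\M_d$.

For $d=-1$ the set $Z$ must be empty. Hence $\M_{-1}$ is compact, and
\[
\Gamma=\{u(1),\,u(-1) : (t,u)\in\M_{-1}\}\subset K
\]
is the union of the images of finitely many smooth loops. For $d=0$, either $Z$ is empty, or $Z$ is a single point and $d'=-1$. A single point cannot be both $1$ and $-1$, so~\eqref{E:limit} gives:
\begin{itemize}
\item[$(*)$] Every sequence in $\M_0$ has a subsequence that converges in $\M_0$, or along which one of $u_\nu(1)$, $u_\nu(-1)$ tends to a point of $\Gamma$.
\end{itemize}

\medskip\noindent\emph{Step 4: the intersection form vanishes.}
Let $2\le j\le N-2$, and take $a\in H_j(K)$ and $b\in H_{N-j}(K)$. Both classes have codimension at least $2$. By general position they are represented by cycles whose compact supports $A$ and $B$ miss $\Gamma$. Define
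\[
\operatorname{ev}:\M_0\to K\times K,\qquad \operatorname{ev}(t,u)=(u(1),u(-1)).
\]
By $(*)$, the closed set $S=\operatorname{ev}^{-1}(A\times B)$ is compact. Choose a proper smooth function $f:\M_0\to[0,\infty)$ and a regular value $s$ larger than its maximum on $S\cup\partial\M_0$. Then $\{f\le s\}$ is a compact manifold with boundary $K\sqcup f^{-1}(s)$. The map $\operatorname{ev}$ sends $K$ diffeomorphically to the diagonal $\Delta$, and sends $f^{-1}(s)$ into the complement of $A\times B$. So $\Delta$ is homologous to a cycle disjoint from $A\times B$, and
\[
a\cdot b=[\Delta]\cdot(a\times b)=0 .
\]
The intersection pairing is nondegenerate by Poincar\'e duality. Together with the K\"unneth formula this gives
\[
0=H_j(K)\cong H_j(L)\oplus H_{j-1}(L)\qquad\text{for } 2\le j\le 2k .
\]
Thus $H_j(L)=0$ for $1\le j\le2k$. As $L$ is closed and connected, $H_0(L)\cong H_{2k+1}(L)\cong\Z_2$. Passing to duals proves the theorem.
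\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lens}]
Again $k\ge1$. Let $L'$ be a component of the preimage of $L$ in $T^*S^{2k+1}$. It is a Lagrangian covering $L$, so $\pi_1(L')$ is a subgroup of $\Z_m$, of index $l$ say, and $L=L'/\Z_l$. By Theorem~\ref{T:sphere}, $L'$ is a $\Z_2$-homology sphere. In particular $\Z_{m/l}\otimes\Z_2=H_1(L')=0$. Hence $m/l$ is odd, and $l$ has the same parity as $m$.

We finish, as in~\cite{Bu}, with the homology of cyclic groups. Lift a triangulation of $L$ to $L'$. The sequence of $\Z_2$-chains
\[
C_{2k+1}(L')\to\dots\to C_0(L')\to\Z_2\to0
\]
is exact, so it is the beginning of a free resolution of $\Z_2$ over the group ring $\Z_2[\Z_l]$. The coinvariants of $C_*(L')$ form $C_*(L)$. Therefore $H_j(L)\cong H_j(\Z_l;\Z_2)$ for $1\le j\le2k$, and this group is $\Z_2$ for even $l$ and zero for odd $l$. The same computation applies to $Q=S^{2k+1}/\Z_m$ with $m$ in place of $l$, and gives the same groups. In degrees $0$ and $2k+1$ both $L$ and $Q$ have homology $\Z_2$. The cohomology groups therefore agree in every degree.
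\end{proof}

\end{document}
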